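\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\sca}{\mathrm{sca}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bG}{\mathbb{G}}

\title{A Short Proof of the Foldy--Lax Approximation for Electromagnetic
Scattering by Small Perfect Conductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

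\begin{document}
\maketitle

\begin{abstract}
We consider time-harmonic scattering by $m$ perfect conductors of Lipschitz shape, of size $\epsilon$ and at mutual distances at least $\delta$. Bouzekri and Sini showed that, in the Rayleigh regime and when $(\ln m)^{1/3}\epsilon/\delta$ is small, the near and far fields are close to those of $m$ interacting point dipoles. We give a short proof of their theorem, in whose statement two signs and one constant have to be corrected. The relative error in the dipole moments is $O(\epsilon^4/\delta^4+|k|\epsilon)$, where $k$ is the wave number. The same proof gives the far field without the logarithmic restriction.

We represent the scattered wave as a volume potential whose density itself solves Maxwell's equations inside the conductors. On such densities the one-body operator is coercive in $L^2$. One Taylor estimate and one reciprocity identity then yield the Foldy--Lax system.
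\end{abstract}

\section{Introduction and main result}

Fix $m\ge2$ points $z_i\in\R^3$, a scale $0<\epsilon\le1$, and reference shapes $B_i\ni0$ of diameter at most one. The scatterers are
\[
D_i=z_i+\epsilon B_i,\qquad D=\bigcup_{i=1}^mD_i,\qquad
\delta=\min_{i\ne j}\dist(D_i,D_j)>0 .
\]
Each $B_i$ is a simply connected domain with connected boundary.\footnote{Connectedness of the boundary is implicit in \cite{BS}: the invertibility used in \eqref{tensors} requires it.} The $B_i$ have a common Lipschitz character: in a cylinder of fixed size around any boundary point, $B_i$ is the epigraph of a function with a fixed Lipschitz constant. The positive constants $c,c_0,C,\Lambda$ depend on this character only, and $C$ may change from line to line.

For a wave number $k\ne0$ with $\Im k\ge0$, the total field $U=(E,H)=U^\inc+U^\sca$ satisfies
\begin{equation}\label{maxwell}
\curl E=\ii kH,\quad \curl H=-\ii kE\quad\text{in }\R^3\setminus\overline D,
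\qquad \nu\times E=0\quad\text{on }\partial D,
\end{equation}
where $\nu$ is the outward normal. The incident wave is $E^\inc=E_0e^{\ii k\theta\cdot x}$, $H^\inc=\theta\times E^\inc$, with $|\theta|=1$ and $E_0\cdot\theta=0$. The scattered wave is radiating: it obeys the Silver--M\"uller condition if $k$ is real, and decays exponentially otherwise. There is at most one such solution that is square integrable near $D$; see \cite[Chapter 5]{KH}. For real $k$, the far field is defined by
$E^\sca(r\tau)=r^{-1}e^{\ii kr}(E^\infty(\tau)+O(r^{-1}))$ as $r\to\infty$, $|\tau|=1$.

The statement needs some notation. Put
\[
\Phi_k(x)=\frac{e^{\ii k|x|}}{4\pi|x|},\qquad
\Pi=k^2\Phi_kI+\nabla\nabla\Phi_k,\qquad
K_i^*\psi(x)=\mathrm{p.v.}\!\int_{\partial D_i}\nu(x)\cdot\nabla\Phi_0(x-y)\,\psi(y)\,ds(y).
\]
The operators $\pm\frac12+K_i^*$ are invertible on the space $L^2_0(\partial D_i)$ of functions of mean zero \cite{V}. The polarization tensors
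\begin{equation}\label{tensors}
\cP_i=\int_{\partial D_i}\bigl(-\tfrac12+K_i^*\bigr)^{-1}(\nu)\,y^T\,ds(y),\qquad
\cT_i=\int_{\partial D_i}\bigl(\tfrac12+K_i^*\bigr)^{-1}(\nu)\,y^T\,ds(y)
\end{equation}
are real and symmetric \cite{AK}. We write $|\cdot|$ for Euclidean and operator norms, and set
\begin{gather*}
\mu^+=\epsilon^{-3}\max_i\max(|\cP_i|,|\cT_i|),\qquad M=\max_i|E^\inc(z_i)|,\qquad R=m^{1/3}\delta,\\
C_*=\frac{24+27|k|R+12|k|^2R^2}{4\pi},\qquad
\eta=\frac{\epsilon^4}{\delta^4}+|k|\epsilon .
\end{gather*}
If a domain $\Omega$ contains the $\delta$-neighbourhood of $D$, comparison of volumes gives $R\le\diam\Omega$.

\begin{theorem}\label{main}
The linear system
\begin{equation}\label{system}
\begin{aligned}
\cA_i&=\cP_i\sum_{j\ne i}\bigl(\Pi(z_i-z_j)\cA_j-k^2\nabla\Phi_k(z_i-z_j)\times\cB_j\bigr)+\cP_i\curl E^\inc(z_i),\\
\cB_i&=\cT_i\sum_{j\ne i}\bigl(\Pi(z_i-z_j)\cB_j-\nabla\Phi_k(z_i-z_j)\times\cA_j\bigr)-\cT_iE^\inc(z_i)
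\end{aligned}
\end{equation}
is invertible whenever $C_*\mu^+\epsilon^3/\delta^3<1$. There are constants $c$ and $C$ such that, if
\begin{equation}\label{hyp}
|k|\epsilon+(1+|k|^2R^2)\frac{\epsilon^3}{\delta^3}\le c,
\end{equation}
then \eqref{system} is invertible and its solution has the following properties.
\begin{enumerate}
\item If also $(\ln m)\epsilon^3/\delta^3\le c$, then at every $x$ with $\dist(x,D)\ge\delta$,
\begin{equation}\label{near}
\Bigl|E^\sca(x)-\sum_{i=1}^m\Bigl(\nabla\Phi_k(x-z_i)\times\cA_i-\curl\curl\bigl(\Phi_k(x-z_i)\cB_i\bigr)\Bigr)\Bigr|\le CM\eta .
\end{equation}
\item If $k$ is real, then in every direction $\tau$,
\begin{equation}\label{far}
\Bigl|E^\infty(\tau)-\frac{\ii k}{4\pi}\sum_{i=1}^me^{-\ii k\tau\cdot z_i}\,\tau\times(\cA_i-\ii k\,\tau\times\cB_i)\Bigr|\le CMk^2m\epsilon^3\eta .
\end{equation}
\end{enumerate}
\end{theorem}

This is Theorem 1.1 of Bouzekri and Sini \cite{BS}, with weaker hypotheses and smaller remainders. Their statement, which we quote from the arXiv version, is not true to the letter, and we have corrected it in two respects.
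\begin{enumerate}
\item It has $-\cP_i$ for $\cP_i$ in \eqref{system}, and the opposite sign before $\curl\curl$ in \eqref{near}.
\item Its invertibility constant involves a number $D(\Omega)$. This number is defined as $\diam\Omega$, but the proof uses it as an upper bound for $m\delta^3$. We prove the assertion for every $D(\Omega)\ge m\delta^3$, and show that it can fail for the diameter.
\end{enumerate}
Section \ref{sec:compare} compares the two statements term by term and justifies the corrections.

Formulas \eqref{near} and \eqref{far} replace a boundary value problem by $6m$ linear equations. This reduction underlies the imaging of small inclusions and the description of composites without periodicity; see \cite{AK,Ma,BS}.

Our contribution is the proof. The unknown on $D_i$ is an $L^2$ solution of Maxwell's equations in $D_i$, and we ask that the wave it radiates cancel the incoming wave throughout $D_i$. The resulting operator maps such solutions to such solutions. Up to $O(|k|\epsilon)$ it is $\diag(N,I-N)$, where $N$ is the orthogonal projection onto gradients, and the Lax--Milgram lemma inverts it. Electric and magnetic moments are then handled together, and near and far fields come from one estimate read in $\ell^\infty$ and in $\ell^2$. No vector boundary integral operator appears. Scalar layer potentials serve only to recognise the tensors \eqref{tensors}.

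The closest works are the two papers of Bouzekri and Sini. The proof in \cite{BS} inverts the magnetic dipole operator on tangential fields with square integrable surface divergence. It splits the density by a surface Helmholtz decomposition, and derives the two lines of \eqref{system} by separate expansions. The sequel \cite{BS2} removes the logarithm for the far field, so that improvement is theirs. For conductors it again starts from a layer potential and decomposes its density. It then converts the interaction into a volume operator, in order to transfer an analysis of penetrable bodies. Earlier, Ramm \cite{Ra} studied the regime $\epsilon\ll\delta$, and Maz'ya, Movchan and Nieves \cite{MM,MMN} developed mesoscale approximations for the Laplacian.

Several of our ingredients are borrowed. Cancelling the field inside the body is the null-field principle \cite{W}. The positivity of $N$ and $I-N$ on harmonic gradients, and their relation to $K_i^*$, are classical \cite{FP,KPS}. Counting by volume and testing against static solutions are used in \cite{BS}. The mean value argument of Section \ref{sec:invert} comes from \cite{MM,MMN} and \cite[Section 4]{BS}.

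Section \ref{sec:density} constructs the densities and bounds them. Section \ref{sec:approx} shows that their moments determine the fields and almost solve \eqref{system}. Section \ref{sec:invert} inverts that system, and Section \ref{sec:end} concludes.

\section{Solvability and an a priori estimate of the densities}\label{sec:density}

\subsection{Preliminaries}

Fields given on a subset of $\R^3$ are extended by zero. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\R^3)$, and the dot product is bilinear.

\paragraph{The kernel.} For $x\ne0$ define the $6\times6$ matrix $G(x)$ by
\[
G(x)(f,g)=\bigl(\Pi(x)f+\ii k\nabla\Phi_k(x)\times g,\ \ \Pi(x)g-\ii k\nabla\Phi_k(x)\times f\bigr),\qquad f,g\in\C^3,
\]
and let $G_0$ be its value at $k=0$. With $r=|x|$,
\begin{equation}\label{kernel}
|G|\le C\Bigl(\frac1{r^3}+\frac{|k|^2}{r}\Bigr),\qquad
|\nabla G|\le C\Bigl(\frac1{r^4}+\frac{|k|^3}{r}\Bigr),\qquad
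|G-G_0|\le\frac1{4\pi}\Bigl(\frac{|k|}{r^2}+\frac{5|k|^2}{2r}\Bigr).
\end{equation}
The first two bounds follow by differentiation, since $|e^{\ii kr}|\le1$. For the third, put $t=\ii kr$ and $h(t)=e^t(1-t)$. The matrix $4\pi r^3\Pi(x)$ acts as $2h(t)$ on $x$ and as $-h(t)-t^2e^t$ on $x^\perp$, and $4\pi r^2|\nabla\Phi_k|=|h(t)|$. As $\Re t\le0$ and $h'(t)=-te^t$, we have $|h(t)-1|\le|t|^2/2$ and $|h(t)|\le1+|t|$. The bound follows.

\paragraph{Counting.} Given $x\in\R^3$, put $r_j=|x-z_j|$ and let $\sum'$ run over the $j$ with $r_j\ge\delta$. Let $r$ be the $n$th smallest of these distances. The ball of radius $3r/2$ about $x$ contains $n$ disjoint balls of radius $\delta/2$, so $r\ge n^{1/3}\delta/3$. Summing over $n\le m$ gives
\begin{equation}\label{count}
{\sum}'\frac1{r_j}\le\frac{9R^2}{2\delta^3},\qquad
{\sum}'\frac1{r_j^2}\le\frac{27R}{\delta^3},\qquad
{\sum}'\frac1{r_j^3}\le\frac{27(1+\ln m)}{\delta^3},\qquad
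{\sum}'\frac1{r_j^4}\le\frac{C}{\delta^4}.
\end{equation}

\paragraph{Volume potentials.} For compactly supported $f,g\in L^2(\R^3)^3$, let $\cG(f,g)=G*(f,g)$, the derivatives in $G$ being taken in the sense of distributions. The field $(E,H)=\cG(f,g)$ is locally square integrable and radiating. From $\curl\curl=\nabla\dv-\Delta$ and $-(\Delta+k^2)\Phi_k*f=f$ we get
\begin{equation}\label{potential}
\curl E=\ii k(H+g),\qquad \curl H=-\ii k(E+f)\qquad\text{in }\R^3 .
\end{equation}
At $k=0$ the potential is $\cG_0(f,g)=-(Nf,Ng)$, where $Nf=-\nabla\dv\Phi_0*f$. The symbol of $N$ is $\xi\xi^T/|\xi|^2$. Thus $N$ and $I-N$ are the orthogonal projections of $L^2(\R^3)^3$ onto the curl-free and the divergence-free fields. Since $\nabla(\Phi_k-\Phi_0)$ is bounded near $0$, the operator $\cG-\cG_0$ is convolution with the locally integrable function $G-G_0$.

\paragraph{Two standard facts.} First, a curl-free field in $L^2(D_i)^3$ is the gradient of a function in $H^1(D_i)$, because $D_i$ is simply connected \cite[Theorem I.2.9]{GR}.

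Second, let $O=D_i$ or $O=\R^3\setminus\overline{D_i}$. If $\phi$ is of class $H^1$ on bounded parts of $O$, it has an extension $\tilde\phi\in H^1_{\rm loc}(\R^3)$ with
\begin{equation}\label{extension}
\|\nabla\tilde\phi\|\le\Lambda\|\nabla\phi\|_{L^2(O)} .
\end{equation}
This inequality is scale invariant. At unit scale, subtract the mean of $\phi$ over $B_i$, or over $\{|x|<2\}\setminus\overline{B_i}$, and apply Poincar\'e's inequality and the $H^1$ extension theorem on that set. Both hold with uniform constants on connected, uniformly bounded, uniformly Lipschitz domains \cite{BC,Ch}.

\subsection{Unique solvability for one body}

\begin{lemma}\label{static}
Let $P,Q\in L^2(D_i)^3$.
\begin{enumerate}
\item[(a)] If $\curl P=0$ in $D_i$, then $\|P\|\le\Lambda\|NP\|$.
\item[(b)] If $\dv Q=0$ in $D_i$, then $\|Q\|\le(1+\Lambda)\|(I-N)Q\|$.
\end{enumerate}
The maps $P\mapsto NP|_{D_i}$ and $Q\mapsto(I-N)Q|_{D_i}$ are automorphisms of the curl-free and of the divergence-free fields on $D_i$, respectively, with inverses of norm at most $C$.
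\end{lemma}

\begin{proof}
(a) Write $P=\nabla\phi$ in $D_i$ and extend $\phi$ by \eqref{extension}. Then
$\|P\|^2=\langle P,\nabla\tilde\phi\rangle=\langle NP,\nabla\tilde\phi\rangle\le\Lambda\|NP\|\,\|P\|$.

(b) Write $Q=Y+\nabla\phi$ in $\R^3$, with $Y=(I-N)Q$. Outside $D_i$ we have $\nabla\phi=-Y$. Hence the restriction of $\phi$ to the exterior has an extension with $\|\nabla\tilde\phi\|\le\Lambda\|Y\|$. Since $\phi-\tilde\phi\in H^1_0(D_i)$ and $\dv Q=0$ in $D_i$,
\[
\|Q\|^2=\langle Q,Y+\nabla\tilde\phi\rangle\le(1+\Lambda)\|Q\|\,\|Y\| .
\]
Each of the two maps preserves its closed subspace, and their quadratic forms are $\|NP\|^2$ and $\|(I-N)Q\|^2$. The last assertion is therefore the Lax--Milgram lemma.
\end{proof}

Our densities lie in the Hilbert space
\[
X_i=\{W=(P,Q)\in L^2(D_i)^6:\ \curl P=\ii kQ,\ \curl Q=-\ii kP\ \text{in }D_i\}.
\]
Put $J(P,Q)=(P,-Q)$, and define on $L^2(D_i)^6$
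\[
Z_iW=\bigl((0,Q)-\cG JW\bigr)\big|_{D_i},\qquad Z_i^0W=\bigl(NP,(I-N)Q\bigr)\big|_{D_i}.
\]
Then $Z_i-Z_i^0=-(\cG-\cG_0)J$ on $D_i$. For $|k|\epsilon\le1$, Young's inequality and \eqref{kernel} give
\begin{equation}\label{perturb}
\|Z_i-Z_i^0\|\le\int_{|x|<\epsilon}|G-G_0|\,dx\le3|k|\epsilon .
\end{equation}

\begin{lemma}\label{onebody}
If $|k|\epsilon\le c_0$ with $c_0$ small enough, then $Z_i$ is an automorphism of $X_i$ and $\|Z_i^{-1}\|\le C$.
\end{lemma}

\begin{proof}
Let $W=(P,Q)\in X_i$ and $(E,H)=\cG JW$. By \eqref{potential}, in $D_i$,
\[
\curl E=\ii k(H-Q),\qquad \curl(H-Q)=-\ii k(E+P)+\ii kP=-\ii kE .
\]
Hence $Z_iW=-(E,H-Q)$ belongs to $X_i$.

Next, $Q=\curl P/(\ii k)$ is divergence-free. By Lemma \ref{static}, $Q=(I-N)Q'$ in $D_i$ for some $Q'\in L^2(D_i)^3$ with $\|Q'\|\le C\|Q\|$. The field $v=(\curl\Phi_0*Q')|_{D_i}$ satisfies $\curl v=Q$ in $D_i$, and $\|v\|\le\epsilon\|Q'\|$ by Young's inequality. So $P-\ii kv$ is curl-free in $D_i$, and Lemma \ref{static}(a) gives $\|P\|\le C\|NP\|+C|k|\epsilon\|Q\|$. Together with Lemma \ref{static}(b), this yields
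\[
\|W\|^2\le C\bigl(\|NP\|^2+\|(I-N)Q\|^2\bigr)=C\langle Z_i^0W,W\rangle .
\]
By \eqref{perturb}, $Z_i$ is coercive on $X_i$ once $c_0$ is small, and the Lax--Milgram lemma applies.
\end{proof}

\subsection{A priori estimate for the cluster}

We look for $W=(W_1,\dots,W_m)\in\prod_iX_i$ such that
\begin{equation}\label{cluster}
Z_iW_i=U^\inc+(LW)_i\quad\text{in }D_i,\qquad (LW)_i=\sum_{j\ne i}(\cG JW_j)\big|_{D_i}.
\end{equation}
Both terms on the right lie in $X_i$. A solution of \eqref{cluster} gives the scattered field:
\begin{equation}\label{repr}
U^\sca=\sum_{j=1}^m\cG JW_j\qquad\text{in }\R^3\setminus\overline D .
\end{equation}
Indeed, let $E$ be the electric part of $U^\inc+\sum_j\cG JW_j$ on all of $\R^3$. It vanishes in $D$, by the first three components of \eqref{cluster}. It is locally in $H(\curl)$ on $\R^3$, by \eqref{potential}. So its tangential trace from outside is zero, and \eqref{repr} follows from uniqueness for \eqref{maxwell}.

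For a field $V$ on $D_i$ put $[V]_i=\epsilon^{-3/2}\|V\|$. Since $D_i$ has volume at most $\epsilon^3$,
\[
\|V\|_{L^1}\le\epsilon^3[V]_i,\qquad [V]_i\le\sup_{D_i}|V| .
\]
Fix $p\in\{2,\infty\}$, and let $\|W\|_p$ be the $\ell^p$ norm of the numbers $[W_i]_i$. For $b\in(\C^6)^m$, let $|b|_p$ be the $\ell^p$ norm of the numbers $|b_i|$. We also regard $b_i$ as a constant field on $D_i$, so that $\|b\|_p\le|b|_p$. Define the moments of $W$, the interaction matrix, and its scaled norm by
\[
w_j=\int_{D_j}JW_j\,dy,\qquad (\bG b)_i=\sum_{j\ne i}G(z_i-z_j)b_j,\qquad
\lambda_p=\epsilon^3\|\bG\|_{\ell^p\to\ell^p}.
\]
Note that $|w|_p\le\epsilon^3\|W\|_p$. Until the end of Section \ref{sec:approx} we assume
\begin{equation}\label{standing}
|k|\epsilon+(1+|k|^2R^2)\frac{\epsilon^3}{\delta^3}+\lambda_p\le c_0,
\end{equation}
with $c_0$ small enough. In particular $\epsilon\le\delta/4$.

\begin{proposition}\label{apriori}
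Every $W\in\prod_iX_i$ satisfies
\begin{equation}\label{dipole}
\|LW-\bG w\|_p\le C\eta\|W\|_p .
\end{equation}
Equation \eqref{cluster} has a unique solution, and for it $\|W\|_p\le CMm^{1/p}$.
\end{proposition}

\begin{proof}
Let $|x-x'|\le\epsilon$ and $r_j=|x'-z_j|\ge\delta$. For $y\in D_j$, the points $x-y$ and $x'-z_j$ are at most $2\epsilon\le r_j/2$ apart. The gradient bound in \eqref{kernel} therefore gives
\begin{equation}\label{taylor}
\bigl|\cG JW_j(x)-G(x'-z_j)w_j\bigr|\le C\epsilon^4\bigl(r_j^{-4}+|k|^3r_j^{-1}\bigr)[W_j]_j .
\end{equation}
By \eqref{count} and \eqref{standing},
\begin{equation}\label{rowsum}
\epsilon^4{\sum}'\bigl(r_j^{-4}+|k|^3r_j^{-1}\bigr)
\le C\Bigl(\frac{\epsilon^4}{\delta^4}+|k|\epsilon\cdot|k|^2R^2\frac{\epsilon^3}{\delta^3}\Bigr)\le C\eta .
\end{equation}
Take $x'=z_i$ and $x\in D_i$. The coefficients in \eqref{taylor} then form a symmetric matrix with row sums at most $C\eta$. By Schur's test its norm on $\ell^p$ is at most $C\eta$, which proves \eqref{dipole}.

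It follows that $\|LW\|_p\le(\lambda_p+C\eta)\|W\|_p$. With $Z=\diag(Z_i)$, Lemma \ref{onebody} shows that $Z^{-1}L$ has norm at most $1/2$ when $c_0$ is small. The Neumann series solves \eqref{cluster}, and $\|W\|_p\le C\|U^\inc\|_p\le CMm^{1/p}$.
\end{proof}

\section{Approximation of the fields and the perturbed algebraic system}\label{sec:approx}

Put $u_i=U^\inc(z_i)$, $\alpha_i=\diag(\cT_i,\cP_i)$ and $\alpha=\diag(\alpha_i)$. For real $k$ and a fixed direction $\tau$, the electric far field of the dipole $G(\cdot-y)(f,g)$ is
\[
\Gamma(y)(f,g)=-\frac{k^2}{4\pi}e^{-\ii k\tau\cdot y}\,\tau\times(g+\tau\times f).
\]

\begin{proposition}\label{approx}
Let $w$ be the moments of the solution of \eqref{cluster}. If $p=\infty$ and $\dist(x,D)\ge\delta$, then
\begin{equation}\label{near1}
\Bigl|U^\sca(x)-\sum_jG(x-z_j)w_j\Bigr|\le CM\eta .
\end{equation}
If $p=2$ and $k$ is real, then
\begin{equation}\label{far1}
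\Bigl|E^\infty(\tau)-\sum_j\Gamma(z_j)w_j\Bigr|\le CM|k|^3m\epsilon^4 .
\end{equation}
For either value of $p$,
\begin{equation}\label{residual}
|w-\alpha(u+\bG w)|_p\le CM\epsilon^3\eta\,m^{1/p}.
\end{equation}
\end{proposition}

\subsection{Justification of \eqref{near1} and \eqref{far1}}

For \eqref{near1}, sum \eqref{taylor} with $x'=x$, and use \eqref{rowsum} and $\|W\|_\infty\le CM$.

For \eqref{far1}, formula \eqref{repr} gives $E^\infty(\tau)=\sum_j\int_{D_j}\Gamma(y)JW_j(y)\,dy$. On $D_j$ we have $|\Gamma(y)-\Gamma(z_j)|\le|k|^3\epsilon$. Finally, $\sum_j\|W_j\|_{L^1}\le\epsilon^3m^{1/2}\|W\|_2\le CMm\epsilon^3$.

\subsection{Justification of \eqref{residual}}

\begin{lemma}\label{recip}
For every $V\in L^2(D_i)^6$ and $b\in\C^6$,
\[
\Bigl|\int_{D_i}JV\,dy-\alpha_ib\Bigr|\le C\epsilon^3\,[Z_i^0V-b]_i .
\]
In particular, taking $V=0$, we have $\mu^+\le C$.
\end{lemma}

\begin{proof}
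For $\psi\in L^2_0(\partial D_i)$, let $F_\psi$ be the gradient of the harmonic function in $H^1(D_i)$ with normal derivative $\psi$. Its zero extension has divergence $-\psi\,ds$. Hence
\[
\int_{D_i}F_\psi\,dy=\int_{\partial D_i}y\,\psi\,ds,\qquad
NF_\psi=\nabla\int_{\partial D_i}\Phi_0(\cdot-y)\psi(y)\,ds(y).
\]
The interior normal derivative of this single layer potential is $(\frac12+K_i^*)\psi$; see \cite{V}. So in $D_i$ we have $NF_\psi=F_{(1/2+K_i^*)\psi}$ and $(I-N)F_\psi=F_{(1/2-K_i^*)\psi}$.

Given $a=(a_+,a_-)\in\C^6$, put $\psi_\pm=(\frac12\pm K_i^*)^{-1}(\nu\cdot a_\pm)$ and $V^a=(F_{\psi_+},F_{\psi_-})$. Since $F_{\nu\cdot a_\pm}=a_\pm$, we obtain
\[
Z_i^0V^a=a,\qquad \int_{D_i}V^a\,dy=(\cT_ia_+,-\cP_ia_-)=J\alpha_ia,\qquad [V^a]_i\le C|a| .
\]
The second identity is the definition \eqref{tensors}, and the bound comes from Lemma \ref{static}. Both $Z_i^0$ and $J\alpha_i$ are real and symmetric, so
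\[
a\cdot\int_{D_i}V\,dy=\int_{D_i}V^a\cdot Z_i^0V\,dy=a\cdot J\alpha_ib+\int_{D_i}V^a\cdot(Z_i^0V-b)\,dy .
\]
The last integral is at most $C|a|\epsilon^3[Z_i^0V-b]_i$ in modulus, and $a$ is arbitrary.
\end{proof}

Apply the lemma on each $D_i$ with $V=W_i$ and $b=u_i+(\bG w)_i$. With $Z^0=\diag(Z_i^0)$, equation \eqref{cluster} gives
\[
Z^0W-(u+\bG w)=(Z^0-Z)W+(U^\inc-u)+(LW-\bG w).
\]
Each term on the right has $\|\cdot\|_p$ norm at most $CM\eta\,m^{1/p}$. This follows from Proposition \ref{apriori}, from \eqref{perturb}, and from the bound $|U^\inc-u_i|\le CM|k|\epsilon$ on $D_i$. So \eqref{residual} holds, and Proposition \ref{approx} is proved.

\section{Invertibility of the algebraic system}\label{sec:invert}

No smallness is assumed in this section. In the unknowns $d_i=(-\cB_i,\cA_i/(\ii k))$, the system \eqref{system} reads
\begin{equation}\label{compact}
d=\alpha(u+\bG d).
\end{equation}

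\begin{proposition}\label{invert}
We have
\[
\lambda_2\le C_*\frac{\epsilon^3}{\delta^3},\qquad
\lambda_\infty\le C(1+\ln m+|k|^2R^2)\frac{\epsilon^3}{\delta^3}.
\]
If $\mu^+\lambda_p<1$, then $I-\alpha\bG$ is invertible, and its inverse has norm at most $(1-\mu^+\lambda_p)^{-1}$ on $\ell^p$.
\end{proposition}

\begin{proof}
The last assertion is the Neumann series, since $|\alpha_i|\le\mu^+\epsilon^3$. The bound on $\lambda_\infty$ follows from \eqref{kernel} and \eqref{count}. The same estimates and Schur's test show that the contribution of $G-G_0$ to $\bG$ has $\ell^2$ norm at most $(27|k|R+12|k|^2R^2)/(4\pi\delta^3)$.

The contribution of $G_0$ consists of two copies of the real symmetric matrix with off-diagonal blocks $\nabla\nabla\Phi_0(z_i-z_j)$. The open balls of radius $\delta/2$ about the $z_i$ are disjoint and have volume $\beta=\pi\delta^3/6$. Given $b_i\in\R^3$, let $f_i$ equal $b_i$ on the $i$th ball and $0$ elsewhere. For $i\ne j$, the mean value property of harmonic functions, applied on both balls, gives $\langle Nf_j,f_i\rangle=-\beta^2\,b_i\cdot\nabla\nabla\Phi_0(z_i-z_j)b_j$. Therefore
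\[
\beta^2\sum_{i\ne j}b_i\cdot\nabla\nabla\Phi_0(z_i-z_j)b_j=\sum_i\|Nf_i\|^2-\Bigl\|N\sum_if_i\Bigr\|^2 .
\]
The right side is a difference of two numbers in $[0,\beta\sum_i|b_i|^2]$. So this matrix has norm at most $1/\beta=24/(4\pi\delta^3)$. Adding the two contributions gives the bound on $\lambda_2$.
\end{proof}

\section{Completion of the proof of Theorem \ref{main}}\label{sec:end}

\subsection{The two expansions}

The first assertion of the theorem is Proposition \ref{invert} with $p=2$. Now assume \eqref{hyp}. Take $p=2$, or $p=\infty$ if the additional hypothesis of part 1 holds. If $c$ is small, Proposition \ref{invert} and the bound $\mu^+\le C$ give both \eqref{standing} and $\mu^+\lambda_p\le1/2$. So \eqref{compact} has a unique solution $d$. Since $(I-\alpha\bG)(w-d)=w-\alpha(u+\bG w)$, estimate \eqref{residual} yields
\[
|w-d|_p\le CM\epsilon^3\eta\,m^{1/p}.
\]

For $p=\infty$ and $\dist(x,D)\ge\delta$, the bounds \eqref{kernel} and \eqref{count} give
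\[
\sum_j|G(x-z_j)|\,|w_j-d_j|\le C(1+\ln m+|k|^2R^2)\frac{\epsilon^3}{\delta^3}\,M\eta\le CM\eta .
\]
For $p=2$ and real $k$,
\[
\sum_j|\Gamma(z_j)|\,|w_j-d_j|\le k^2m^{1/2}|w-d|_2\le CMk^2m\epsilon^3\eta .
\]
Hence $w$ may be replaced by $d$ in \eqref{near1} and \eqref{far1}, at the cost of these errors. Substituting $d_j=(-\cB_j,\cA_j/(\ii k))$ and using $\Pi\,\cB_j=\curl\curl(\Phi_k\cB_j)$ away from the origin, we obtain \eqref{near} and \eqref{far}. This proves Theorem \ref{main}. \qed

\subsection{Comparison with the original statement}\label{sec:compare}

Nothing in this subsection is needed for the proof above.

\paragraph{Hypothesis and remainders.} The expansions in \cite[Theorem 1.1]{BS} assume that
\[
|k|^2\epsilon+(1+|k|^2)\mu^+\frac{\epsilon^3}{\delta^3}+\Bigl(\frac{\ln m}3+2|k|R+\frac{|k|^2R^2}2\Bigr)\frac{\epsilon^3}{\delta^3}
\]
is below a constant depending on the Lipschitz character. This implies all our smallness hypotheses, because $|k|\epsilon\le(|k|^2\epsilon)^{1/2}$ and $\ln m\ge\ln2$.

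Both remainders there contain the term $\epsilon^4/\delta^4+\max(1+|k|,|k|^2)\epsilon$, which is at least $\eta$. It is multiplied by $(C_{L_i^2}\mu^-\mu^+)^{-1}$ in the near field, and by $|k|\max(1,|k|)m\epsilon^3/(2\pi C_{Li}\mu^-)$ in the far field. Here $C_{Li},C_{L_i^2}\in(0,1]$ and $0<\mu^-\le\mu^+\le C$, and the amplitude $M$ is absorbed in the $O$-symbols. So \eqref{near} and \eqref{far} imply those bounds.

\paragraph{The signs.} On a ball of radius $a$ one has $K_i^*\nu=-\nu/6$, so $\cT_i=4\pi a^3I$ and $\cP_i=-2\pi a^3I$. To leading order, \eqref{compact} then gives Rayleigh's moments $4\pi a^3E^\inc$ and $-2\pi a^3H^\inc$. Take two balls with fixed centres, fix a real $k$, and let $\epsilon\to0$. Replacing $\cP_i$ by $-\cP_i$ changes the sum in \eqref{far} at $\tau=\theta$ by a term of exact order $\epsilon^3$, while the remainders are $O(\epsilon^4)$. So the printed sign cannot hold. The sign in \eqref{near} is the one compatible with \eqref{far}, and it agrees with \cite[Proposition 3.1]{BS}.

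\paragraph{The invertibility constant.} In \cite{BS}, invertibility is asserted when $C_{Ls}\mu^+\epsilon^3/\delta^3<1$, where
\[
4\pi C_{Ls}=576\|S\|+16(1+|k|^2)\bigl((2+|k|)D(\Omega)^{1/3}+|k|D(\Omega)^{2/3}\bigr)+\sqrt{63}\,|k|^2D(\Omega)^{2/3}.
\]
Here $\|S\|\ge1$ is the $L^2\to H^1$ norm of the single layer operator of the unit sphere. Section 4 of \cite{BS} uses the inequality $m\le D(\Omega)/\delta^3$, that is, $R^3\le D(\Omega)$. Under this inequality, $1+|k|^2\ge2|k|$ gives
\[
4\pi C_{Ls}\ge576+64|k|R+32|k|^2R^2\ge4\pi C_* .
\]
The assertion then follows from Proposition \ref{invert}, whose proof does not depend on the sign of $\cP_i$. One may always take $D(\Omega)=(\diam\Omega)^3$, and one may take the diameter itself if it is at most one.

With $D(\Omega)=\diam\Omega$ unrestricted, the assertion is false. Take two balls of fixed radius $a$ with $z_1-z_2=re_3$, and let $k>0$. Then $\alpha_i=4\pi a^3\diag(I,\gamma I)$, with $\gamma=-\frac12$ for our sign and $\gamma=\frac12$ for the printed one. Put $s=kr$, $\omega=s^2+\ii s$ and $\zeta=e^{\ii s}a^3/r^3$. For $d_1=(fe_1,ge_2)$ and $d_2=(fe_1,-ge_2)$, the equation $d=\alpha\bG d$ reduces to
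\[
f=\zeta\bigl((\omega-1)f-\omega g\bigr),\qquad g=\gamma\zeta\bigl(\omega f-(\omega-1)g\bigr).
\]
Its determinant is $1-(1-\gamma)(\omega-1)\zeta+\gamma(2\omega-1)\zeta^2$. For large $s$ this polynomial has a root $\zeta(s)$, continuous in $s$, with $s^2\zeta(s)\to1/(1-\gamma)$. By the intermediate value theorem, $e^{-\ii s}\zeta(s)>0$ along a sequence $s\to\infty$. For these $s$, define $r$ by $a^3/r^3=|\zeta(s)|$, put $k=s/r$, and let $\Omega$ be the ball of diameter $4r$ centred midway between $z_1$ and $z_2$. The system is then singular. Yet $\delta\asymp r\asymp s^{2/3}$ and $k\asymp s^{1/3}$, so
\[
C_{Ls}\mu^+\epsilon^3/\delta^3=O(k^3r^{2/3}r^{-3})=O(s^{-5/9})\longrightarrow0 .
\]

\begin{thebibliography}{99}

\bibitem{AK} H. Ammari and H. Kang, \emph{Polarization and Moment Tensors}, Springer, 2007.

\bibitem{BC} A. Boulkhemair and A. Chakib, On the uniform Poincar\'e inequality, \emph{Comm. Partial Differential Equations} 32 (2007), 1439--1447.

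\bibitem{BS} A. Bouzekri and M. Sini, The Foldy--Lax approximation for the full electromagnetic scattering by small conductive bodies of arbitrary shapes, arXiv:1802.03082; \emph{Multiscale Model. Simul.} 17 (2019). Statements and numbering are quoted from the arXiv version.

\bibitem{BS2} A. Bouzekri and M. Sini, Foldy--Lax approximation of the electromagnetic fields generated by anisotropic inhomogeneities in the mesoscale regime with complements for the perfectly conducting case, arXiv:1911.08597.

\bibitem{Ch} D. Chenais, On the existence of a solution in a domain identification problem, \emph{J. Math. Anal. Appl.} 52 (1975), 189--219.

\bibitem{FP} M. J. Friedman and J. E. Pasciak, Spectral properties for the magnetization integral operator, \emph{Math. Comp.} 43 (1984), 447--453.

\bibitem{GR} V. Girault and P.-A. Raviart, \emph{Finite Element Methods for Navier--Stokes Equations}, Springer, 1986.

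\bibitem{KPS} D. Khavinson, M. Putinar and H. S. Shapiro, Poincar\'e's variational problem in potential theory, \emph{Arch. Ration. Mech. Anal.} 185 (2007), 143--184.

\bibitem{KH} A. Kirsch and F. Hettlich, \emph{The Mathematical Theory of Time-Harmonic Maxwell's Equations}, Springer, 2015.

\bibitem{Ma} P. A. Martin, \emph{Multiple Scattering}, Cambridge University Press, 2006.

\bibitem{MM} V. Maz'ya and A. Movchan, Asymptotic treatment of perforated domains without homogenization, \emph{Math. Nachr.} 283 (2010), 104--125; arXiv:0904.1792.

\bibitem{MMN} V. Maz'ya, A. Movchan and M. Nieves, Mesoscale asymptotic approximations to solutions of mixed boundary value problems in perforated domains, \emph{Multiscale Model. Simul.} 9 (2011), 424--448; arXiv:1005.4351.

\bibitem{Ra} A. G. Ramm, Scattering of EM waves by many small perfectly conducting or impedance bodies, arXiv:1601.02060.

\bibitem{V} G. Verchota, Layer potentials and regularity for the Dirichlet problem for Laplace's equation in Lipschitz domains, \emph{J. Funct. Anal.} 59 (1984), 572--611.

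\bibitem{W} P. C. Waterman, Matrix formulation of electromagnetic scattering, \emph{Proc. IEEE} 53 (1965), 805--812.

\end{thebibliography}

\end{document}
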